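\documentclass[11pt]{amsart}

\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Gp}{G_{\{p\}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\gder}{\mathfrak g^{\mathrm{der}}}
\newcommand{\GG}{\mathbf G}
\newcommand{\TT}{\mathbf T}
\newcommand{\Gder}{\mathbf G^{\mathrm{der}}}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
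\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GSp}{\operatorname{GSp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Galois representations ramified at one prime]{Galois representations ramified at one prime: a sharp criterion and uniform depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\GG/\Z$ be a split connected reductive group. We show that there is,
for every prime $p$, a representation $\Gal(\overline\Q/\Q)\to\GG(\Zp)$
with open image and unramified outside $\{p,\infty\}$ if and only if
$\dim Z(\GG)\leq1$ and some cocharacter is odd on all components of type
$A_1$ of the root system. Among almost simple groups the only exception is
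$\SL_2$. The prime $2$ is included.

We obtain uncountably many such representations, and their images contain
a principal congruence subgroup of the derived group whose depth is
bounded independently of $p$. For simply connected almost simple groups
the bound is an absolute constant. For $\GG=\GL_n$ and every $p\geq5$, the
image can be made to contain the whole kernel of
$\SL_n(\Zp)\to\SL_n(\Fp)$. The results are unconditional. They remove the
odd-cocharacter and Lie-good hypotheses from a theorem of A.~Ray.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $p$ be a prime, and let $\Gp$ be the Galois group of the largest
extension of $\Q$ in which no finite prime other than $p$ ramifies. Given
a split connected reductive group $\GG/\Z$, one may ask whether $\Gp$ has
a continuous representation in $\GG(\Zp)$ with open image. If it does, one
would like to know how large the image can be. A convenient measure is the
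\emph{depth}: the least $r$ for which the image contains
\[
 U_r(\Gder)=\ker\bigl(\Gder(\Zp)\to\Gder(\Z/p^r\Z)\bigr),
\]
where $\Gder$ is the derived group.

The subject begins with Greenberg \cite{Greenberg}, who treated $\GL_n$
for regular primes $p\geq4\lfloor n/2\rfloor+1$. Cornut and J.~Ray
\cite{CornutRay} treated simple adjoint groups for large regular primes.
These constructions map onto a pro-$p$ Iwahori subgroup, so they reach
depth one. A.~Ray \cite{Ray2021} allowed irregular primes. He obtained
depth at most $4$ for $\GL_n$ when $p$ is large in terms of $n$ and the
index of irregularity, and Maletto \cite{Maletto} and Tang \cite{Tang}
carried this method over to other groups. In \cite{Ray2023}, Ray reached
all $n$ and all $p\geq7$, under a weak form of Vandiver's conjecture when
$p\equiv1\pmod4$, with the depth bound
\[
 8(n^2-n)\bigl(3+\lfloor\log_p(2^n+1)\rfloor\bigr)+8.
\]
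Maire \cite{Maire} gave an unconditional construction for $\GL_n$ and odd
$p$, in which the prime $2$ is allowed to ramify when $p\equiv1\pmod4$.
With the same ramification, Lim and Maire \cite{LimMaire} prescribed the
trace of complex conjugation and also treated orthogonal groups. Their
depth bounds grow with $n$.

The closest result to ours is \cite[Theorem~1.1]{Ray2026}. It provides
infinitely many representations of $\Gp$ with open image in $\GG(\Zp)$
when $\dim Z(\GG)\leq1$, under three further assumptions: $p$ is odd, $p$
is ``Lie-good'' for $\GG$, and some cocharacter is odd on \emph{every}
simple root. The last assumption excludes $\Sp_{2n}$, $\SL_{4n+2}$ and
simply connected $E_7$ at all primes. The second excludes, for instance,
$\PGL_n$ at primes dividing $n$. The depth obtained there depends on $p$
through Iwasawa modules and is not bounded explicitly.

We remove the first two assumptions, replace the third by a necessary
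condition, and bound the depth uniformly in $p$. The main observation is
that a suitable cocharacter can always be chosen with root weights in
$\{0,\pm1,\pm2\}$. Only five characters $\omega^j$, with
$j\in\{0,\pm k,\pm2k\}$, then occur in the residual adjoint
representation. A classical bound for the relative class number of
$\Q(\mu_p)$ supplies an odd $k$ for which three of them are unobstructed
and the other two have uniformly small obstruction. We deal with what
remains by the relative lifting argument of \cite{Ray2026}, which goes
back to ideas of Fakhruddin, Khare and Patrikis \cite{FKP}. As in
\cite{LimMaire}, we generate the Lie algebra from one element fixed by
complex conjugation and one vector negated by it. We take the first
element to have large unipotent Jordan blocks modulo $p$, which makes the
depth independent of the rank.

To state the results, fix a split maximal torus $\TT$ and let $\Phi$ be
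the root system, always assumed nonempty. Call a root $\alpha$
\emph{isolated} if $\{\pm\alpha\}$ is an irreducible component of $\Phi$.
Consider the parity condition
\begin{equation}\tag{P}\label{eq:P}
 \text{there is }\lambda\in X_*(\TT)\text{ with }
 \langle\alpha,\lambda\rangle\text{ odd for every isolated root }\alpha.
\end{equation}
It is vacuous if $\Phi$ has no component of type $A_1$. It holds for
$\GL_2$, $\SO_4$ and all adjoint groups, and it fails for $\SL_2$. Let
$c_\GG$ be the index of the coroot lattice in $X_*(\TT\cap\Gder)$, so that
$c_\GG=1$ when $\Gder$ is simply connected.

\begin{theorem}\label{thm:main}
Let $\GG/\Z$ be a split connected reductive group with root system $\Phi$.
\begin{enumerate}
\item There is an integer $r(\Phi)$, depending only on $\Phi$, with the
following property. If \eqref{eq:P} holds, then for every prime $p$ there
are uncountably many $\GG(\Zp)$-conjugacy classes of continuous
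representations $\rho:\Gp\to\GG(\Zp)$ whose images contain
\[
 U_r(\Gder),\qquad r=r(\Phi)+3v_p(c_\GG).
\]
When $\dim Z(\GG)\leq1$, they can be taken to have open image.
\item For irreducible $\Phi$ one can take $r(\Phi)=r_0$, an absolute
constant.
\item If \eqref{eq:P} fails and $p\leq7$, no continuous representation
$\Gp\to\GG(\Zp)$ has image containing an open subgroup of $\Gder(\Zp)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:criterion}
A representation $\Gp\to\GG(\Zp)$ with open image exists for every prime
$p$ if and only if $\dim Z(\GG)\leq1$ and \eqref{eq:P} holds. If
$\GG\neq\SL_2$ is simply connected and almost simple, then for every $p$
there is such a representation with image containing $U_{r_0}(\GG)$.
\end{corollary}

For general linear groups we reach the first congruence subgroup, with no
regularity assumption and no relation between $p$ and $n$.

\begin{theorem}\label{thm:depth-one}
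Let $p\geq5$, and let $\GG$ be $\GL_n$ with $n\geq2$, $\SO_{2n+1}$ with
$n\geq1$, or $\GSp_4$. There are uncountably many conjugacy classes of
continuous representations $\Gp\to\GG(\Zp)$ whose images are open and
contain $U_1(\Gder)$.

For $\GG=\GL_2$ no such representation exists when $p=3$, and no image
contains $\SL_2(\Zp)$ when $p=5$ or $7$.
\end{theorem}

We do not optimize $r_0$. We also do not decide what happens at an
individual prime $p\geq11$ when \eqref{eq:P} fails. We show only that a
representation with open image would then produce an \emph{even}
representation $\Gp\to\PGL_2(\Zp)$ with open image.

\section{Preliminaries}\label{sec:preliminaries}

All representations and cochains are continuous, and $v_p(p)=1$. Let
$\chi:\Gp\to\Zp^\times$ be the cyclotomic character, let $H$ be its
kernel, and let $c\in\Gp$ be a complex conjugation. By the
Kronecker--Weber theorem, $\chi$ identifies the abelianization of $\Gp$
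with $\Zp^\times$. Hence $H$ is the closed commutator subgroup, and
\[
 \rho(H)\subset\Gder(\Zp)\qquad\text{for every }\rho:\Gp\to\GG(\Zp).
\]

Write $\frakg$ and $\gder$ for the Lie algebras of $\GG$ and $\Gder$ over
$\Zp$. Choose Chevalley root vectors $X_\alpha$, and let $H_\alpha$ be the
derivative of the coroot $\alpha^\vee$. Fix a positive definite form
$(\ ,\ )$ on $X_*(\TT)\otimes\mathbb R$ invariant under the Weyl group,
and use it to identify this space with its dual.

Given $\lambda\in X_*(\TT)$, call a root $\alpha$ \emph{odd} or
\emph{even} according to the parity of $\langle\alpha,\lambda\rangle$. We
say that $\lambda$ is \emph{admissible} if every irreducible component of
$\Phi$ contains an odd root, and \emph{reduced} if
$|\langle\alpha,\lambda\rangle|\leq2$ for all roots $\alpha$.

\begin{lemma}\label{lem:cocharacter}
If \eqref{eq:P} holds, there is an admissible cocharacter. If $\lambda_0$
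is admissible, then $\lambda_0+2X_*(\TT)$ contains a reduced admissible
cocharacter.
\end{lemma}

\begin{proof}
Start with $\lambda$ as in \eqref{eq:P}. A component without odd roots has
rank at least two, so it contains adjacent simple roots $\alpha,\beta$
with $\langle\alpha,\beta^\vee\rangle=-1$. Adding $\beta^\vee$ to
$\lambda$ makes $\alpha$ odd and does not affect the other components.
Repeating this proves the first claim.

For the second, take $\lambda$ of least length in the coset. For each root
$\alpha$,
\[
 0\leq|\lambda-2\alpha^\vee|^2-|\lambda|^2
 =2|\alpha^\vee|^2\bigl(2-\langle\alpha,\lambda\rangle\bigr).
\]
Applying this to $\pm\alpha$ shows that $\lambda$ is reduced.
\end{proof}

A reduced cocharacter gives a weight decomposition
$\frakg=\bigoplus_{i=-2}^2\frakg_i$. We put
$\frakg^-=\frakg_1\oplus\frakg_{-1}$. This is the span of the odd root
vectors, and $\lambda(-1)$ acts on it by $-1$.

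\begin{lemma}\label{lem:generation}
If $\lambda$ is reduced and admissible, then
$6c_\GG\,\gder\subset\frakg^-+[\frakg^-,\frakg^-]$.
\end{lemma}

\begin{proof}
Work in one irreducible component. The real span of its odd roots is
stable under reflections in odd roots, because these roots lie in it. It
is stable under reflections in even roots, because they preserve parity.
By irreducibility, the odd roots span the component.

So for each even root $\alpha$ there is an odd root $\beta$ with
$(\alpha,\beta)>0$. Then $\gamma=\alpha-\beta$ is an odd root, and
$[X_\beta,X_\gamma]=\pm jX_\alpha$ with $j\in\{1,2,3\}$. Moreover
$|\alpha|^2\alpha^\vee=|\beta|^2\beta^\vee+|\gamma|^2\gamma^\vee$, so
$6\alpha^\vee\in\Z\beta^\vee+\Z\gamma^\vee$. Since
$[X_\beta,X_{-\beta}]=\pm H_\beta$, the module
$\frakg^-+[\frakg^-,\frakg^-]$ contains $6X_\alpha$ and $6H_\alpha$ for
all roots $\alpha$. The $X_\alpha$ and $H_\alpha$ span a submodule
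containing $c_\GG\gder$.
\end{proof}

Fix a closed embedding of $\GG$ in a general linear group, and read
congruences in this embedding. Define $U_a(\GG)$ in the same way as
$U_a(\Gder)$. For $1\leq b\leq a$, smoothness gives an isomorphism
\[
 \frakg/p^b\frakg\xrightarrow{\ \sim\ }U_a(\GG)/U_{a+b}(\GG),
 \qquad X\longmapsto1+p^aX,
\]
compatible with conjugation. The same holds for $\Gder$. Put
\begin{equation}\label{eq:m}
 m=1+v_p(c_\GG).
\end{equation}

\begin{lemma}\label{lem:depth}
Let $D\subset\Gder(\Zp)$ be a closed subgroup.
\begin{enumerate}
\item Let $r\geq1$, with $r\geq2$ if $p=2$. If for every $X\in\gder$ some
element of $D$ is congruent to $1+p^rX$ modulo $p^{r+1}$, then
$D\supset U_r(\Gder)$.
\item Let $\lambda$ be reduced and admissible, and let $a\geq m+2$. If for
every $X\in\frakg^-$ some element of $D$ is congruent to $1+p^aX$ modulo
$p^{a+m+1}$, then $D\supset U_{2a+m}(\Gder)$.
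\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is standard; compare \cite[Lemma~7.7]{Ray2026}. For $j\geq r$ and
any integral matrix $X$ we have
$(1+p^jX)^p\equiv1+p^{j+1}X\pmod{p^{j+2}}$. So the hypothesis holds at
every level $j\geq r$. Each element of $U_r(\Gder)$ is therefore a limit
of elements of $D$.

(2) For integral matrices $X,Y$, put $g=1+p^aX$ and $g'=1+p^aY$. Then
\[
 g^{p^a}\equiv1+p^{2a}X,\qquad
 gg'g^{-1}g'^{-1}\equiv1+p^{2a}[X,Y]\pmod{p^{3a-1}}.
\]
The first congruence follows from
$v_p\binom{p^a}{j}=a-v_p(j)$ for $1\leq j\leq p^a$. Since
$3a-1\geq2a+m+1$, the group $D$ contains an element congruent to
$1+p^{2a}X$ modulo $p^{2a+m+1}$ for every
$X\in\frakg^-+[\frakg^-,\frakg^-]$. By Lemma~\ref{lem:generation} this
includes every $X\in p^m\gder$. Now apply (1) with $r=2a+m$.
\end{proof}

\begin{remark}\label{rem:persistence}
Let $r$ be as in Lemma~\ref{lem:depth}(1). If
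$\rho(H)\supset U_r(\Gder)$ and $\rho'\equiv\rho\pmod{p^{r+1}}$, that
lemma gives $\rho'(H)\supset U_r(\Gder)$.
\end{remark}

\begin{lemma}\label{lem:twist}
Let $\dim Z(\GG)\leq1$. Suppose that there are uncountably many conjugacy
classes of representations with $\rho(H)\supset U_r(\Gder)$. Then
uncountably many of these classes have open image.
\end{lemma}

\begin{proof}
We may assume that $\dim Z(\GG)=1$. Let
$\delta:\GG\to\GG/\Gder\simeq\Gm$ be the quotient map. If
$\delta\circ\rho$ has infinite image, this image is open in $\Zp^\times$.
The image of $\rho$ then has finite index, and is open. If
$\delta\circ\rho$ has finite image, multiply $\rho$ by $\zeta\circ\chi^2$,
where $\zeta$ is a fixed nontrivial central cocharacter. This makes the
image of $\delta\circ\rho$ infinite, changes neither $\rho|_H$ nor
$\rho(c)$, and is injective on conjugacy classes.
\end{proof}

\section{Relative lifting and families of representations}\label{sec:lifting}

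In this section and the next, $p$ is odd. The group $\Gp$ has
$p$-cohomological dimension at most two, and its cohomology with finite
$p$-primary coefficients is finite \cite[\S8.3]{NSW}. Hence cohomology
commutes with countable inverse limits of such modules
\cite[\S2.7]{NSW}, and $H^3$ vanishes on these limits. Write $h^i(V)$ for
the dimension of $H^i(\Gp,V)$. Tate's Euler characteristic formula says
that
\begin{equation}\label{eq:euler}
 h^1(V)=h^0(V)+h^2(V)+\dim V^{c=-1}
\end{equation}
for finite-dimensional representations $V$ over $\Fp$ or $\Qp$; see
\cite[(8.7.4)]{NSW} and \cite[Lemma~9.7]{Kisin}.

For $\rho_0:\Gp\to\GG(\Zp)$, let $\Ad\rho_0$ denote $\frakg$ with the
adjoint action. For $e\geq0$, call $\rho_0$ \emph{$e$-stable} if
\[
 H^2(\Gp,\Ad\rho_0/p^{e+1})\longrightarrow H^2(\Gp,\Ad\rho_0/p^e)
\]
is injective. This depends only on $\rho_0$ modulo $p^{e+1}$. Since $H^3$
vanishes, $H^2(\Gp,\Ad\rho_0/p^j)=H^2(\Gp,\Ad\rho_0)/p^j$. So $\rho_0$ is
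$e$-stable whenever $p^e$ kills $H^2(\Gp,\Ad\rho_0)$.

The next lemma is the relative lifting argument of
\cite[\S\S3, 7]{Ray2026}. We include the proof in order to record the loss
of precision.

\begin{lemma}\label{lem:lifting}
Let $\rho_0$ be $e$-stable, let $N\geq e+1$, and let
$z:\Gp\to\Ad\rho_0$ be a $1$-cocycle. There is a representation
$\rho:\Gp\to\GG(\Zp)$ with
\[
 \rho\equiv(1+p^Nz)\rho_0\pmod{p^{2N-e}}.
\]
\end{lemma}

\begin{proof}
The cocycle relation shows that $\sigma_{2N}=(1+p^Nz)\rho_0$ is a
homomorphism to $\GG(\Z/p^{2N}\Z)$.

Suppose that $n\geq2N$ and that we have a homomorphism $\sigma_n$ to
$\GG(\Z/p^n\Z)$ congruent to $\rho_0$ modulo $p^{e+1}$. Let $\tau$ be its
reduction modulo $p^{n-e}$. As $2(n-e)\geq n+1$, the kernel of
$\GG(\Z/p^{n+1}\Z)\to\GG(\Z/p^{n-e}\Z)$ is the abelian group
$\frakg/p^{e+1}$. The group $\Gp$ acts on it through $\rho_0$, because
$n-e\geq e+1$. The obstruction to lifting $\tau$ modulo $p^{n+1}$
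therefore lies in $H^2(\Gp,\Ad\rho_0/p^{e+1})$. Its image in
$H^2(\Gp,\Ad\rho_0/p^e)$ is the obstruction to lifting $\tau$ modulo
$p^n$, and this is zero because $\sigma_n$ is such a lift. By stability
$\tau$ has a lift $\sigma_{n+1}$ modulo $p^{n+1}$.

We obtain a sequence with $\sigma_{n+1}\equiv\sigma_n\pmod{p^{n-e}}$. Its
limit is the required representation.
\end{proof}

\begin{proposition}\label{prop:uncountable}
Let $\rho$ be $e$-stable with $\Ad\rho(c)\neq1$. For every $N$, the
representations congruent to $\rho$ modulo $p^N$ lie in uncountably many
$\GG(\Zp)$-conjugacy classes.
\end{proposition}

\begin{proof}
We may assume that $N\geq e+1$. Let $\mathcal R$ be the set of these
representations, and put $q=p^{\dim\GG+1}$. Each $\rho'\in\mathcal R$ is
$e$-stable. It also satisfies $\Ad\rho'(c)\neq1$, since a nontrivial
involution stays nontrivial modulo an odd prime.

Put $V=\Ad\rho'\otimes\Qp$. By \eqref{eq:euler}, the $\Zp$-module of
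cocycles with values in $\Ad\rho'$ has rank
\[
 \dim V-h^0(V)+h^1(V)\geq\dim\GG+1.
\]
A cocycle which vanishes modulo $p$ is $p$ times a cocycle. So these
cocycles have at least $q$ different reductions modulo $p$. By
Lemma~\ref{lem:lifting}, for every $n\geq N$ the members of $\mathcal R$
congruent to $\rho'$ modulo $p^n$ have at least $q$ different reductions
modulo $p^{n+1}$.

Choose $q$ of them at each step and pass to the limit. This gives a map
$\{1,\ldots,q\}^{\mathbb N}\to\mathcal R$ such that the reduction modulo
$p^{N+i}$ determines the first $i$ coordinates. Give the source the
uniform product measure. One conjugacy class has at most
$|\GG(\Z/p^{N+i}\Z)|=O(p^{i\dim\GG})$ reductions modulo $p^{N+i}$. Its
preimage thus has outer measure $O(p^{-i})$ for every $i$, and is a null
set. Countably many classes cannot cover $\mathcal R$.
\end{proof}

\section{Uniform bounds for cyclotomic obstructions}\label{sec:cyclotomic}

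Let $\omega:\Gp\to\mu_{p-1}$ be the Teichm\"uller character, and define
$\theta:\Gp\to\Zp$ by $\chi=\omega\cdot(1+p)^\theta$. Put
$\Lambda=\Zp[[T]]$. For $j\in\Z/(p-1)\Z$, let $\Lambda_j$ be $\Lambda$
with $\Gp$ acting through $\omega^j(1+T)^\theta$. For $t\in1+p\Zp$ put
\[
 \Zp(j,t)=\Lambda_j/(1+T-t).
\]
This is $\Zp$ with action $\omega^jt^\theta$. Let $A$ be the $p$-part of
the class group of $\Q(\mu_p)$, let $A_i$ be its $\omega^i$-eigenspace,
and set
\[
 \ell(j)=v_p(|A_{1-j}|).
\]

\begin{lemma}\label{lem:H2}
We have $H^2(\Gp,\Zp(j,1+p))\simeq A_{1-j}$. In particular, if
$\ell(j)=0$ then $H^2(\Gp,\Fp(\omega^j))=0$.
\end{lemma}

\begin{proof}
The field $\Q(\mu_p)$ has no real place and a single prime above $p$,
which is principal. So $\Z[\mu_p,1/p]$ has trivial Brauer group and has
the same class group as $\Q(\mu_p)$. The Kummer sequence
\cite[(8.3.11)]{NSW} gives an equivariant isomorphism
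$H^2(\ker\omega,\mu_{p^n})\simeq A/p^nA$. Pass to the limit, twist by
$\omega^{j-1}$, and take invariants under $\Gal(\Q(\mu_p)/\Q)$. Since
$\chi\omega^{j-1}=\omega^j(1+p)^\theta$, this proves the first claim. The
second follows from the vanishing of $H^3$.
\end{proof}

By d\'evissage, $H^2$ vanishes on every inverse limit of a sequence of
finite modules whose composition factors have the form $\Fp(\omega^j)$
with $\ell(j)=0$. We shall use this without further comment.

\begin{proposition}\label{prop:k}
\leavevmode
\begin{enumerate}
\item $\ell(0)=\ell(1)=\ell(-1)=0$.
\item There is an odd integer $k$ with $\ell(k)=\ell(-k)=0$,
$\ell(2k)\leq2$ and $\ell(-2k)\leq2$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $p=3$ the class group is trivial, so let $p\geq5$. The reflection
theorem \cite[Theorem~10.9]{Washington} says that for odd $k$, the
vanishing of $A_k$ implies that of $A_{1-k}$. In our notation,
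\begin{equation}\label{eq:reflection}
 \ell(1-k)=0\ \Longrightarrow\ \ell(k)=0\qquad(k\text{ odd}).
\end{equation}
One has $A_0=A_1=0$ \cite[Proposition~6.16]{Washington}, so
$\ell(1)=\ell(0)=0$. Since the Bernoulli number $B_2=1/6$ is a $p$-adic
unit, Herbrand's theorem \cite[Theorem~6.17]{Washington} gives
$A_{p-2}=0$. Thus $\ell(2)=0$, and \eqref{eq:reflection} gives
$\ell(-1)=0$.

For (2) we use a known bound for the relative class number $h^-$; see
\cite{Metsankyla}. The class number formula reads
$h^-=2p\prod_\psi|B_{1,\psi}/2|$, where $\psi$ runs over the odd Dirichlet
characters modulo $p$. By orthogonality,
\[
 \sum_\psi|B_{1,\psi}|^2
 =(p-1)\sum_{a=1}^{p-1}\Bigl(\frac ap-\frac12\Bigr)^2
 =\frac{(p-1)^2(p-2)}{12p}.
\]
The mean of $|B_{1,\psi}/2|^2$ is therefore less than $p/24$. The
inequality of arithmetic and geometric means gives
$h^-\leq2p(p/24)^{(p-1)/4}<p^{(p-1)/4}$. Hence
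\[
 \sum_{j\text{ even}}\ell(j)=v_p(h^-)<\frac{p-1}4.
\]

Let $n_1$ and $n_3$ be the numbers of even classes $j$ with
$\ell(j)\geq1$ and $\ell(j)\geq3$ respectively. Then
$n_1+2n_3<(p-1)/4$. At most $2n_1$ odd classes $k$ have $\ell(1-k)>0$ or
$\ell(1+k)>0$. Doubling is two-to-one modulo $p-1$, so at most $4n_3$
classes $k$ have $\ell(2k)\geq3$ or $\ell(-2k)\geq3$. Since
$2n_1+4n_3<(p-1)/2$, some odd class avoids all these conditions. By
\eqref{eq:reflection} it has the required properties.
\end{proof}

Lemma~\ref{lem:H2} controls one specialization of $\Lambda_j$. The next
lemma transfers this control to almost all others.

\begin{lemma}\label{lem:three-points}
Suppose that $\ell(j)\leq2$. Let $t_1,t_2,t_3\in1+p\Zp$ satisfy
$v_p(t_i-t_{i'})\leq b$ for $i\neq i'$. Then $p^{2b}$ kills
$H^2(\Gp,\Zp(j,t_i))$ for at least one $i$.
\end{lemma}

\begin{proof}
Put $E=H^2(\Gp,\Lambda_j)$, a compact $\Lambda$-module. Since $H^3$
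vanishes,
\[
 E/(1+T-t)E\simeq H^2(\Gp,\Zp(j,t)).
\]
For $t=1+p$ this group has order $p^{\ell(j)}$, so $E$ is finitely
generated by Nakayama's lemma. Fitting ideals commute with base change, so
the Fitting ideal of $E$ contains a series $F$ with $v_p(F(p))=\ell(j)$.
As $F$ kills $E$, the number $F(t-1)$ kills $H^2(\Gp,\Zp(j,t))$.

Put $y_i=t_i-1$. By Weierstrass division,
$F=Q\prod_i(T-y_i)+R$ with $Q\in\Lambda$ and $\deg R\leq2$. At $T=p$ the
first term has valuation at least $3$, so $v_p(R(p))\leq2$. Lagrange
interpolation gives
\[
 R(p)=\sum_iF(y_i)\prod_{i'\neq i}\frac{p-y_{i'}}{y_i-y_{i'}},
\]
and each product has valuation at least $2-2b$. Hence
$v_p(F(y_i))\leq2b$ for some $i$.
\end{proof}

\begin{lemma}\label{lem:cocycles}
Let $k$ be odd with $\ell(\pm k)=0$. There are cocycles
$Z_\pm:\Gp\to\Lambda_{\pm k}$ such that the image of $H$ under
$(Z_+,Z_-)$ contains the diagonal of $\Lambda\oplus\Lambda$. If
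$\omega^k\neq\omega^{-k}$, this image is all of $\Lambda\oplus\Lambda$.
\end{lemma}

\begin{proof}
Let $j=\pm k$. By \eqref{eq:euler} there is a nonzero class in
$H^1(\Gp,\Fp(\omega^j))$. Its restriction to $H$ is nonzero. Indeed
$H^1(\Zp^\times,\Fp(\omega^j))=0$, because the central element $-1$ acts
by $-1$. The kernel of $\Lambda_j\to\Fp(\omega^j)$ has trivial $H^2$, so
the class lifts to the class of a cocycle $Z$ with values in $\Lambda_j$.

The group $H$ acts trivially on $\Lambda_j$. Hence $Z|_H$ is a
homomorphism, and $Z(ghg^{-1})=gZ(h)$ for $g\in\Gp$ and $h\in H$. So
$Z(H)$ is a closed subgroup stable under $1+T$, that is, an ideal. It is
not contained in the maximal ideal, so $Z(H)=\Lambda$.

If $\omega^k=\omega^{-k}$, use the same cocycle for both signs. Otherwise
the image of $H$ in $\Lambda_k\oplus\Lambda_{-k}$ is stable under
$\mu_{p-1}\subset\Zp^\times$, which acts on the two summands by characters
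that are distinct modulo $p$. The image is then the sum of its two
projections.
\end{proof}

\section{The integral abelian representation}\label{sec:abelian}

Let $p$ be any prime, and let $\lambda$ be reduced and admissible. We
shall deform an abelian representation built from $\lambda$ and an element
$x$ of its centralizer. The following notion records what is needed to
choose $x$.

A \emph{datum of size $B$} for $\lambda$ consists of a cocharacter
$\nu\in X_*(\TT)$ and a homomorphism $\varphi:\SL_{2d}\to\GG$ over $\Zp$,
with $p\nmid d$. We require that the image of $\varphi$ commute with
$\lambda$ and $\nu$, and that:
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item $|\langle\alpha,\nu\rangle|\leq B$ for all roots $\alpha$, and
$\frakg_2\oplus\frakg_{-2}$ has rank at most $B$;
\item on $\frakg_2\oplus\frakg_{-2}$ the group $\SL_{2d}$ acts trivially,
and $\nu$ has no zero weight;
\item each weight space of $\nu$ occurring in $\frakg^-$ is, as an
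$\SL_{2d}$-module, trivial of rank one, standard, or dual to the standard
module.
\end{enumerate}

\begin{lemma}\label{lem:datum}
\leavevmode
\begin{enumerate}
\item Every reduced admissible $\lambda$ has a datum whose size depends
only on $\Phi$.
\item If $\Phi$ has type $A_{n-1}$, $B_n$, $C_n$ or $D_n$ with $n\geq8$,
some reduced admissible $\lambda$ has a datum of size $3000$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $d=1$ and $\varphi$ trivial. Take for $\nu$ an element of the
coroot lattice on which the roots have pairwise distinct values. These
values are nonzero, since $\alpha$ and $-\alpha$ have different values.

(2) Use the standard coordinates $\varepsilon_1,\ldots,\varepsilon_n$, and
let $\lambda=(1,-1,0,\ldots,0)$ be the coroot of
$\varepsilon_1-\varepsilon_2$. It is reduced and admissible. The roots of
weight $\pm2$ are $\pm(\varepsilon_1-\varepsilon_2)$, together with
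$\pm2\varepsilon_1$ and $\pm2\varepsilon_2$ in type $C$. The odd roots are
the roots of the form $\pm\varepsilon_i\pm\varepsilon_j$ or
$\pm\varepsilon_i$ with $i\leq2<j$.

Two consecutive positive integers $d$ satisfy $3\leq n-2d\leq6$. Choose
one that is prime to $p$, and put $q=n-2d$. Let $\varphi$ be the
homomorphism attached to the subsystem of roots
$\varepsilon_j-\varepsilon_{j'}$ with $j,j'>q$. Put
\[
 \nu=(\nu_1,\ldots,\nu_q,\nu_0,\ldots,\nu_0).
\]
In types $B$, $C$ and $D$, take $\nu_j=2\cdot3^j$ for $0\leq j\leq q$. In
type $A$, take $\nu_0=0$, $\nu_j=3^j$ for $1\leq j<q$, and
$\nu_q=-(\nu_1+\cdots+\nu_{q-1})$. In each case $\nu$ lies in the coroot
lattice, the image of $\varphi$ commutes with $\lambda$ and $\nu$, and
(D1) and (D2) hold.

For (D3), let $i\in\{1,2\}$ and $j\in\{0,3,\ldots,q\}$. In types $B$, $C$
and $D$, the numbers $\pm\nu_i\pm\nu_j$ and $\pm\nu_i$ are pairwise
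distinct, by uniqueness of balanced ternary expansions. In type $A$, the
numbers $|\nu_i-\nu_j|$ are
\[
 3,\quad 9,\quad 3^j-9,\ 3^j-3\ \ (3\leq j<q),\quad
 |\nu_q|+3,\quad|\nu_q|+9,
\]
and these are distinct and nonzero. So a weight space in $\frakg^-$ is of
one of two kinds. It may be a single root line, on which $\SL_{2d}$ acts
trivially. Otherwise it is the span of the
$X_{\pm\varepsilon_i\pm\varepsilon_j}$ with $j>q$, for fixed $i$ and fixed
signs. This is an invariant lattice in the standard representation or its
dual, and such a lattice is unique up to scaling.
\end{proof}

Let $x\in\GG(\Zp)$ centralize $\lambda$ and have unipotent reduction
modulo $p$. Then $x$ lies in a pro-$p$ group, so $x^a$ is defined for
$a\in\Zp$. For odd $p$ and odd $k$ define
\begin{equation}\label{eq:rho0}
 \rho_0(g)=\lambda(\omega(g))^k\,x^{\theta(g)}.
\end{equation}
Then $\rho_0(H)=1$ and $\rho_0(c)=\lambda(-1)$. Make $\frakg$ a
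$\Lambda$-module by letting $1+T$ act as $\Ad x$. The group $\Gp$ acts on
$\frakg_i$ through $\omega^{ik}(1+T)^\theta$. Hence every
$w\in\frakg_i$ defines a $\Gp$-equivariant map $\Lambda_{ik}\to\frakg_i$
sending $1$ to $w$.

\begin{proposition}\label{prop:x}
Suppose that $\lambda$ has a datum of size $B$. Put
\[
 b=3+\lceil\log_2(2B(2B+1))\rceil,\qquad e=2b,\qquad s=2Bb.
\]
If $p$ is odd, fix $k$ as in Proposition~\ref{prop:k}(2). There are
$v\in\frakg^-$ and $x\in\GG(\Zp)$, centralizing $\lambda$ and unipotent
modulo $p$, such that:
\begin{enumerate}
\item $p^s\frakg^-\subset\Zp[\Ad x]\,v$;
\item if $p$ is odd, then $p^e$ kills $H^2(\Gp,\Ad\rho_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the reciprocal polynomial
\[
 f(W)=(W-1)^{2d}+pW^d.
\]
Its companion matrix $y$ lies in $\SL_{2d}(\Zp)$ and reduces to a single
unipotent Jordan block. The inverse transpose of $y$ also has
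characteristic polynomial $f$ and reduces to a single block. By Nakayama's
lemma, the standard module and its dual are both isomorphic to
$\Zp[W]/(f)$, with $W$ acting as $y$.

Let $\xi$ be a root of $f$. The polynomial $f(1+Y)=\sum_ja_jY^j$ is
Eisenstein, so $\mathcal O=\Zp[\xi]$ is a discrete valuation ring with
uniformizer $\xi-1$. The nonzero terms of
$f'(\xi)=\sum_{j=1}^{2d}ja_j(\xi-1)^{j-1}$ have distinct valuations modulo
$\Z$. Since $a_1=pd$ and $p\nmid d$, we get
\begin{equation}\label{eq:different}
 v_p(f'(\xi))\leq1.
\end{equation}

Put $t=1+p^2$. For $0<|n|\leq2B(2B+1)$ we have
\begin{equation}\label{eq:t}
 2\leq v_p(t^n-1)=2+v_p(n)\leq b-1.
\end{equation}
We take $x=\varphi(y)\nu(t^i)$ for some $i$ with $1\leq i\leq2B+1$. We
first show that (1) holds for every such $i$.

Let $M_w\subset\frakg^-$ be the space of $\nu$-weight $w$, and put
$u_w=t^{iw}$. Let $W$ act as $\Ad x$. By (D3),
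$M_w\simeq\Zp[W]/(f_w)$, where $f_w$ is $W-u_w$ or $f(W/u_w)$. We claim
that
\begin{equation}\label{eq:coprime}
 p^b\in(f_w,f_{w'})\qquad(w\neq w').
\end{equation}
If both polynomials are linear, this follows from \eqref{eq:t}. If exactly
one is linear, the ideal contains $f(u)$ for some $u\equiv1\pmod{p^2}$,
and $f(u)\equiv p\pmod{p^2}$. If neither is linear, write
$u_w/u_{w'}=1+\eta$. The quotient by the ideal is then
$\mathcal O/(f(\xi+\eta\xi))$, and
\[
 f(\xi+\eta\xi)\equiv\eta\xi f'(\xi)\pmod{\eta^2\mathcal O}.
\]
By \eqref{eq:different} and \eqref{eq:t}, this element has valuation
$v_p(\eta)+v_p(f'(\xi))\leq b$. This proves \eqref{eq:coprime}.

There are at most $2B+1$ weights. Multiplying the relations
\eqref{eq:coprime} gives $p^s\in(f_w,\prod_{w'\neq w}f_{w'})$. So for each
$w$, some polynomial in $\Ad x$ acts as $p^s$ on $M_w$ and as zero on the
other weight spaces. Taking $v$ to be a sum of generators of the $M_w$
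proves (1).

Now let $p$ be odd. The composition factors of $\frakg_0/p$ and
$\frakg_{\pm1}/p$ are $\Fp$ and $\Fp(\omega^{\pm k})$. These summands have
trivial $H^2$ by Proposition~\ref{prop:k}. By (D2), each root line in
$\frakg_{\pm2}$ is isomorphic to $\Zp(\pm2k,t^{iw})$ for an integer $w$
with $0<|w|\leq B$. By \eqref{eq:t} and Lemma~\ref{lem:three-points},
there are at most two values of $i$ for which $p^{2b}$ fails to kill its
$H^2$. There are at most $B$ such lines, so one of the $2B+1$ values of
$i$ works for all of them.
\end{proof}

\section{Lifts with large image}\label{sec:lifts}

For $p=2$ we replace Sections~\ref{sec:lifting} and~\ref{sec:cyclotomic}
by a theorem of Markshaitis \cite{Markshaitis}; see also
\cite[Chapter~11]{Koch}. It states that the maximal pro-$2$ quotient of
$G_{\{2\}}$ is the free pro-$2$ product of $\langle c\rangle\simeq\Z/2\Z$
and a group $\overline{\langle\gamma\rangle}\simeq\Z_2$.

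\begin{proposition}\label{prop:general}
Let $p$ be any prime. Let $\lambda$ be reduced and admissible, with a
datum of size $B$, and let $e,s$ be as in Proposition~\ref{prop:x}. There
are uncountably many conjugacy classes of representations
$\rho:\Gp\to\GG(\Zp)$ such that $\rho(c)$ is conjugate to $\lambda(-1)$
and
\[
 \rho(H)\supset U_r(\Gder),\qquad r=2e+4s+9+3v_p(c_\GG).
\]
\end{proposition}

\begin{proof}
Take $x$ and $v$ from Proposition~\ref{prop:x}. With $m$ as in
\eqref{eq:m}, put
\[
 N=e+s+m+2,\qquad a=N+s+1.
\]
Then $2N-e=a+m+1$ and $r=2a+m$. We shall construct $\rho$ with the
following property:
\begin{equation}\label{eq:goal}
 \begin{gathered}
 \text{for each }w\in p\,\Zp[\Ad x]\,v,\text{ there is }h\in H\\
 \text{with }\rho(h)\equiv1+p^Nw\pmod{p^{2N-e}}.
 \end{gathered}
\end{equation}
By Proposition~\ref{prop:x}(1), this applies to $w=p^{s+1}X$ for all
$X\in\frakg^-$. Lemma~\ref{lem:depth}(2) then gives
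$\rho(H)\supset U_r(\Gder)$.

\emph{The case of odd $p$.} The representation $\rho_0$ of
\eqref{eq:rho0} is $e$-stable. Write $v=v_++v_-$ with
$v_\pm\in\frakg_{\pm1}$, and use Lemma~\ref{lem:cocycles} to define the
cocycle
\[
 z(g)=Z_+(g)v_++Z_-(g)v_-\in\Ad\rho_0.
\]
Then $z(H)\supset\Lambda v$. Lemma~\ref{lem:lifting} gives
$\rho\equiv(1+p^Nz)\rho_0\pmod{p^{2N-e}}$. Since $\rho_0(H)=1$, it
satisfies \eqref{eq:goal}.

This $\rho$ is $e$-stable, and $\rho(c)\equiv\lambda(-1)\pmod p$. By
Proposition~\ref{prop:uncountable} and Remark~\ref{rem:persistence}, we
obtain uncountably many classes with both this congruence and
$\rho(H)\supset U_r(\Gder)$. Finally, let $\iota,\iota'$ be involutions
congruent modulo $p$. Then $\iota'\iota$ has a unique square root in the
pro-$p$ group $U_1(\GG)$. This square root is inverted by $\iota$, so it
conjugates $\iota$ to $\iota'$.

\emph{The case $p=2$.} Put $\iota=\lambda(-1)$, which lies in $U_1(\GG)$.
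Choose $u\in U_N(\GG)$ with $u\equiv1+2^Nv\pmod{2^{2N}}$. The elements
$\iota$ and $ux$ lie in the pro-$2$ group generated by $U_1(\GG)$ and $x$.
So there is a representation with $\rho(c)=\iota$ and $\rho(\gamma)=ux$.
Since $x$ commutes with $\iota$ and $\Ad(\iota)v=-v$,
\[
 \rho(\gamma c\gamma^{-1}c^{-1})=u\,\iota u^{-1}\iota^{-1}
 \equiv1+2^N\cdot2v\pmod{2^{2N}}.
\]
Consider the set of $w\in\frakg$ for which some element of $\rho(H)$ is
congruent to $1+2^Nw$ modulo $2^{2N}$. It is a submodule containing
$2^N\frakg$ and $2v$. It is stable under $\Ad(ux)$, because $H$ is normal,
and hence under $\Ad x$. This proves \eqref{eq:goal}.

By Remark~\ref{rem:persistence}, we may replace $\rho(\gamma)$ by any
element of the open set $uxU_{r+1}(\GG)$. The trace of the adjoint
representation is a nonconstant regular function on the connected group
$\GG$. Its differential is nonzero somewhere on this Zariski dense open
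set, so it takes uncountably many values there. This gives uncountably
many conjugacy classes.
\end{proof}

To reach depth one, we deform a representation which is already nonabelian
modulo $p$. The idea of combining a large unipotent image modulo $p$ with
one further direction modulo $p^2$ comes from the generation of pro-$p$
Iwahori subgroups in \cite{Greenberg,CornutRay}. Here it is used with only
the characters $1$, $\omega$ and $\omega^{-1}$, which are unobstructed for
every $p$.

\begin{proposition}\label{prop:depth-one}
Let $p\geq5$ with $p\nmid c_\GG$. Let $\lambda$ be reduced and admissible,
with $\frakg_{\pm2}=0$. Suppose that some $x\in\GG(\Zp)$, centralizing
$\lambda$ and unipotent modulo $p$, acts on each of $\frakg_1/p$ and
$\frakg_{-1}/p$ with a single Jordan block. Then there are uncountably
many conjugacy classes of representations with
$\rho(H)\supset U_1(\Gder)$.
\end{proposition}

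\begin{proof}
Define $\rho_0$ by \eqref{eq:rho0} with $k=1$. By
Proposition~\ref{prop:k}(1), Lemma~\ref{lem:cocycles} applies. As
$p\geq5$, it gives cocycles with $(Z_+,Z_-)(H)=\Lambda\oplus\Lambda$. By
Nakayama's lemma there are $v_\pm$ with $\frakg_{\pm1}=\Lambda v_\pm$.

The root vectors in $\frakg_1$ commute. Hence the exponential of
$\sum a_\alpha X_\alpha\in\frakg_1$ is the product of the corresponding
root group elements. It follows that $\exp:\frakg_1\to\GG(\Zp)$ is a
homomorphism, equivariant for the centralizer of $\lambda$. Therefore
\[
 \rho_1(g)=\exp\bigl(Z_+(g)v_+\bigr)\rho_0(g)
\]
is a representation. We have $\rho_1(H)=\exp(\frakg_1)$, so the image of
$\rho_1$ contains both $\exp(\frakg_1)$ and $\lambda(\mu_{p-1})$.

The filtration $\frakg_1\subset\frakg_1\oplus\frakg_0\subset\frakg$ is
stable under $\rho_1$, and the action on its graded pieces is that of
$\rho_0$. By Proposition~\ref{prop:k}(1), $H^2$ vanishes on $\Ad\rho_1$
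and on its submodule $\frakg_1\oplus\frakg_0$. Thus $\rho_1$ is
$0$-stable, and the cocycle $Z_-v_-$, with values in the quotient
$\frakg_{-1}$, lifts to a cocycle $z$ with values in $\Ad\rho_1$.
Lemma~\ref{lem:lifting} gives a representation
\[
 \rho\equiv(1+pz)\rho_1\pmod{p^2}.
\]

Let $M\subset\gder/p$ be the space of $X$ such that some element of
$\rho(H)$ is congruent to $1+pX$ modulo $p^2$. It is stable under the
image of $\rho_1$. The group $\lambda(\mu_{p-1})$ acts on the three weight
spaces by distinct characters, so $M$ is graded.

Given $w\in\frakg_{-1}$, choose $h\in H$ with $Z_+(h)=0$ and
$Z_-(h)v_-=w$. Then $\rho_1(h)=1$, so $M$ contains the reduction of
$z(h)$, whose component of weight $-1$ is $w$. Hence
$M\supset\frakg_{-1}/p$.

For $X\in\frakg_1$, the space $M$ is stable under
$\Ad(\exp X)=1+\ad X+\frac12(\ad X)^2$. Being graded, it is stable under
$\ad X$. So it contains the reduction of $[\frakg_1,\frakg_{-1}]$. It also
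contains $[X_\alpha,[X_\alpha,X_{-\alpha}]]=\pm2X_\alpha$ for every root
$\alpha$ of weight $1$. Since $p\nmid6c_\GG$, Lemma~\ref{lem:generation}
gives $M=\gder/p$. Lemma~\ref{lem:depth}(1) now gives
$\rho(H)\supset U_1(\Gder)$.

Finally, $\rho$ is $0$-stable and $\Ad\rho(c)\neq1$. We conclude by
Proposition~\ref{prop:uncountable} and Remark~\ref{rem:persistence}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main-proof}

The negative statements use the following facts about a prime $p\leq7$.
The group $\Gp$ has no quotient $A_4$, $S_4$, $A_5$ or $S_5$, and it has
no quotient $S_3$ unless $p=3$ \cite{JonesRoberts}. There is no primitive
octic field ramified only at $7$ \cite{Lesseni}, so $G_{\{7\}}$ has no
quotient $\PSL_2(\F_7)$ or $\PGL_2(\F_7)$. For $p=2$ we need only the
statement about $S_3$. This is elementary: a cubic field unramified
outside $2$ would have discriminant of absolute value at most $8$,
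contrary to Minkowski's bound.

We also record a consequence of \eqref{eq:euler}. Let $p$ be an odd
regular prime. Let $\mathcal H$ be a quotient of $\Gp$ with a normal
pro-$p$ subgroup $P$ such that $\mathcal H/P$ is abelian of order prime to
$p$. Then $\mathcal H/P$ is a quotient of $\Gal(\Q(\mu_p)/\Q)$, and it
acts on the Frattini quotient of $P$ through powers of $\omega$. By
inflation and restriction, the multiplicity of $\omega^j$ there is at most
\begin{equation}\label{eq:multiplicity}
 h^1(\Fp(\omega^j))=
 \begin{cases}
 1&\text{if $j$ is odd or }\omega^j=1,\\
 0&\text{otherwise.}
 \end{cases}
\end{equation}

\begin{proposition}\label{prop:even}
Let $p\leq7$. Every representation $\rho:\Gp\to\PGL_2(\Zp)$ with
$\rho(c)=1$ has solvable image. In particular its image is not open.
\end{proposition}

\begin{proof}
Let $\mathcal H$ be the image and $\overline{\mathcal H}$ its reduction.
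The abelianization of $\mathcal H$ is a quotient of
$\Zp^\times/\{\pm1\}$, so it is procyclic. By Dickson's classification,
$\overline{\mathcal H}$ is of one of the following kinds:
\begin{itemize}
\item cyclic, or contained in a Borel subgroup;
\item dihedral of order $2n$, with $n\geq2$ dividing $p-1$ or $p+1$;
\item $A_4$, $S_4$, $A_5$, $\PSL_2(\Fp)$ or $\PGL_2(\Fp)$.
\end{itemize}
The facts above exclude the third kind. In the dihedral case $n$ is odd,
since the abelianization is cyclic. This forces $n=3$ and $p\neq3$, which
is also excluded.

So $\mathcal H$ has a normal pro-$p$ subgroup $P$ with abelian quotient of
order prime to $p$. If $p=2$, this quotient is trivial. Then $\mathcal H$
is a pro-$2$ group with procyclic abelianization, and is procyclic. If $p$
is odd, then $p$ is regular, and only even powers of $\omega$ occur in the
Frattini quotient of $P$, because $\rho(c)=1$. By
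\eqref{eq:multiplicity}, $P$ is procyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \eqref{eq:P}. By Lemmas~\ref{lem:cocharacter}
and~\ref{lem:datum}(1), there is a reduced admissible cocharacter with a
datum whose size $B$ depends only on $\Phi$. The integers $e$ and $s$
depend only on $B$. So Proposition~\ref{prop:general} and
Lemma~\ref{lem:twist} prove (1), with $r(\Phi)=2e+4s+9$.

By Lemma~\ref{lem:datum}(2), we may take $B=3000$ for all but finitely
many irreducible root systems. Taking a maximum over the remaining ones
proves (2).

Suppose that \eqref{eq:P} fails, and that the image of $\rho$ contains an
open subgroup of $\Gder(\Zp)$. The element $\rho(c)$ is semisimple and has
square $1$. Over $\overline\Q_p$ it is therefore conjugate to an element
of $\TT[2]$, that is, to $\lambda(-1)$ for some $\lambda\in X_*(\TT)$.
Some isolated root $\alpha$ has $\langle\alpha,\lambda\rangle$ even. Let
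$\pi:\GG\to\PGL_2$ be the projection to the corresponding factor of the
adjoint group. Then $\pi(\lambda(-1))=1$, so $\pi(\rho(c))=1$. Also
$\pi\circ\rho$ has open image in $\PGL_2(\Zp)$. For $p\leq7$ this
contradicts Proposition~\ref{prop:even}, which proves (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
If $\rho$ has open image, so does its composite with $\GG\to\GG/\Gder$.
This composite factors through $\Zp^\times$, so
$\dim Z(\GG)=\dim\GG/\Gder\leq1$. The necessity of \eqref{eq:P} is
Theorem~\ref{thm:main}(3) for $p=2$. The rest follows from parts (1)
and~(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth-one}]
By Lemma~\ref{lem:twist}, it suffices to check the hypotheses of
Proposition~\ref{prop:depth-one}. In each case $c_\GG\leq2$.

For $\GL_n$, take $\lambda(t)=\diag(t,1,\ldots,1)$ and $x=\diag(1,J)$,
where $J$ is a unipotent Jordan block of size $n-1$. The modules
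$\frakg_{\pm1}$ are the standard module of $\GL_{n-1}$ and its dual.

For $\SO_{2n+1}$, take $\lambda$ with weights $1,0,\ldots,0,-1$ on the
standard module. Both $\frakg_1$ and $\frakg_{-1}$ are then the standard
module of $\SO_{2n-1}$. Take $x=(1+E)(1-E)^{-1}$, where $E$ is the sum of
the simple root vectors of $\SO_{2n-1}$. Modulo an odd prime, $E$ has a
single Jordan block, and hence so does $x$.

For $\GSp_4$, take $\lambda(t)=\diag(t,t,1,1)$. The subgroup $\SL_2$ of
its centralizer acts on $\frakg_{\pm1}$ by the symmetric square. Take
$x=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in this
subgroup.

It remains to prove the two assertions about $\GL_2$. For $p=5$ or $7$, an
image containing $\SL_2(\Zp)$ would give a quotient $\PSL_2(\Fp)$ or
$\PGL_2(\Fp)$ of $\Gp$. These were excluded above.

Now let $p=3$, and suppose that the image $\mathcal H$ of a representation
contains $U_1(\SL_2)$. Its image in $\PGL_2(\F_3)\simeq S_4$ is neither
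$A_4$ nor $S_4$. So $\mathcal H$ has a normal pro-$3$ subgroup $P$ whose
quotient is a $2$-group. The abelianization of this $2$-group has order at
most $2$, so the group itself does. By \eqref{eq:multiplicity}, the
Frattini quotient of $P$ contains each of $1$ and $\omega$ at most once.

If $P\subset U_1(\GL_2)$, then $P$ has an elementary abelian quotient
containing $\mathfrak{sl}_2(\F_3)$. This has dimension at least three, a
contradiction. Otherwise we may conjugate so that $\mathcal H$ is upper
triangular modulo $3$. Then
\[
 (g_{ij})\longmapsto(g_{12},\,g_{21}/3)\bmod3
\]
is a homomorphism from $P$ onto $\F_3^2$. The group $\mathcal H$ acts on
the two coordinates by mutually inverse characters with values in
$\F_3^\times$. These characters are equal, which is again a contradiction.
\end{proof}

\begin{remark}
Lemmas~\ref{lem:cocharacter} and~\ref{lem:datum}(1) and
Proposition~\ref{prop:general} also allow us to prescribe complex
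conjugation. In Theorem~\ref{thm:main}(1), the element $\rho(c)$ can be
taken conjugate to $\lambda_0(-1)$ for any admissible $\lambda_0$, with
$r(\Phi)$ the constant coming from Lemma~\ref{lem:datum}(1). For $\GL_n$
this realizes every nonscalar signature. It gives the existence statement
of \cite[Theorem~1]{LimMaire} for all $p$, without the extra ramification
at $2$ allowed there for $p\equiv1\pmod4$.
\end{remark}

\begin{remark}
Neither term of the depth in Theorem~\ref{thm:main}(1) can be replaced by
an absolute constant in general. For fixed $p$ and $r$ there are only
finitely many homomorphisms $\Gp\to\PGL_2(\Z/p^{r+1}\Z)$. So the depth for
$\PGL_2^n$ must tend to infinity with $n$.

Next, let $p$ be odd and $\GG=\PGL_{p^a}\times\Gm$ with $a\geq1$, and
suppose that $\rho=(\rho',\psi)$ has open image. The image of $\ker\psi$
in $\Zp^\times$ under $\chi$ has order prime to $p$. So the character
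$\det\rho'$, with values in $\Zp^\times/(\Zp^\times)^{p^a}$, is trivial on
$\ker\psi$. The image of $\rho$ can therefore contain $U_r(\Gder)$ only if
$r>a=v_p(c_\GG)$.
\end{remark}

\end{document}
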